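\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The momentum map of a Poisson action from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that an action by Poisson diffeomorphisms induces a
Hamiltonian action on the symplectic groupoid, with a momentum map given by
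integration along cotangent paths. The existence of the lift, the existence of the
momentum map, the invariance of the symplectic form, and the momentum map equation
are four components of one identity between $2$-forms.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a Lie group $G$, with Lie algebra $\gg$, acting smoothly on a Poisson
manifold $(M,\Pi)$ and preserving $\Pi$. The group need not be connected and the
action need not be free or proper. The infinitesimal generators $X_\xi$,
$\xi\in\gg$, are in general not Hamiltonian vector fields, but they become
Hamiltonian once they are lifted to the source $1$-connected symplectic groupoid
$(\Sigma(M),\Omega)\tto M$. Writing $[a]\in\Sigma(M)$ for the arrow determined by
a cotangent path $a$, the precise statement is the following theorem of Fernandes,
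Ortega, and Ratiu \cite[Theorems 1.1 and 3.3]{FOR}.

\begin{thm}[Symplectization of Poisson actions]
\label{thm:main}
Let $M$ be an integrable Poisson $G$-space. Exactly one action of $G$ on
$\Sigma(M)$ by symplectic groupoid automorphisms covers the action on $M$. It is
smooth, and the formula
\begin{equation}
\label{eq:J}
\langle J([a]),\xi\rangle=\int_a X_\xi
\end{equation}
defines a momentum map $J:\Sigma(M)\to\gg^*$ for it, that is, its generators
satisfy $i_{\widetilde X_\xi}\Omega=\d\langle J,\xi\rangle$. In addition:
\begin{enumerate}[(i)]
\item $J$ is equivariant, and $J(x\cdot y)=J(x)+J(y)$ for composable arrows $x,y$.
\item A smooth map $\mu:M\to\gg^*$ is a momentum map for the action on $M$ if and
only if $J=\mu\circ\s-\mu\circ\t$.
\end{enumerate}
\end{thm}

Apart from formula \eqref{eq:J}, the result goes back to Weinstein and his
collaborators \cite{CoDaWe,MiWe,WeXu}. The proof in \cite{FOR} lifts the action by
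Lie's second theorem for groupoids. It defines $J$ by invoking the invariance of
$\int_aX_\xi$ under cotangent homotopies, which is established in
\cite[Proposition 1]{CrFe2} by a computation with a connection and its torsion. It
then shows that both sides of the momentum map equation are multiplicative, and
concludes with a uniqueness theorem for multiplicative forms modeled on
\cite[Corollary 3.4]{BCWZ}.

The shortest earlier argument that we know is the one outlined by Fernandes
\cite[\S3.2]{Fe} (see also \cite{CrFe3}): the cotangent lift of the action is
Hamiltonian, and $\Omega$ comes from the canonical form of $T^*M$. This rests on
the theorem of Cattaneo and Felder \cite{CaFe,CrFe2} that $\Sigma(M)$ is the
symplectic quotient of a Banach manifold of paths by an infinite dimensional Lie
algebra, whose orbits are the cotangent homotopy classes. It also takes as separate
inputs that $G$ preserves cotangent homotopies and that $\int_aX_\xi$ is invariant
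under them.

The proof given here uses none of these results. It is based on the following
observation:

\smallskip
\textit{The momentum map equation can be proved before the lifted action and the
momentum map are known to be well defined, and it forces both to be well defined.}
\smallskip

\noindent
Indeed, for any smooth family $a_u$ of cotangent paths, put $E(u)=[a_u]$,
$F(r,u)=[g\exp(r\xi)\cdot a_u]$, and $f(u)=\int_{a_u}X_\xi$. The homotopy formula
of the Poincar\'e lemma gives, in a few lines,
\[
F^*\Omega=E^*\Omega+\d r\wedge\d f .
\]
Since $\Omega$ is non-degenerate, two components of this identity show that $F$ and
$f$ depend on $a_u$ only through $[a_u]$. Two other components say that the
resulting action is symplectic and has momentum map $J$. The only tools needed,
besides the homotopy formula, are flows of vector fields. There are no cotangent
homotopies, connections, Lie algebroid brackets, or infinite dimensional manifolds,
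and we prove every property of symplectic groupoids that we use.

Several ingredients are not new. The use of the cotangent lift is taken from
\cite{Fe,FOR}. Lemma~\ref{lem:mult} is standard \cite{CoDaWe,BCWZ}, and
Lemma~\ref{lem:ode}(i) is \cite[Proposition 1.1]{CrFe1} with parameters. The formula
in Lemma~\ref{lem:average}, and the idea that homotopies are null directions of a
$2$-form, are due to Cattaneo and Felder \cite{CaFe}; for finite dimensional
treatments of such formulas see \cite{CrMa,CaMaSa,CrFeMa}. Our contribution is the
order of the argument. We derive that formula directly from multiplicativity, and
then obtain from it, in Lemma~\ref{lem:descent}, the two existence statements that
the earlier proofs take as input.

Section~\ref{sec:paths} evaluates $\Omega$ on families of paths, and
Section~\ref{sec:momentum} proves Theorem~\ref{thm:main}. Integrability is a
standing assumption, as it is in \cite{FOR}, except in \S\ref{subsec:stack}, where
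we treat the version for stacks mentioned there. The appendix contains the one lemma
on ordinary differential equations that we need.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cotangent paths and the symplectic form}
\label{sec:paths}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix our conventions and express $\Omega$ in terms of cotangent
paths. The group $G$ plays no role yet.

\subsection{The symplectic groupoid of a Poisson manifold}

Let $\sharp:T^*M\to TM$ be the skew-symmetric bundle map defined by $\Pi$, so that
$X_h=\sharp\,\d h$. Let $\Sigma(M)\tto M$ be a Lie groupoid with source $\s$ and
target $\t$, whose $\s$-fibers are connected and simply connected. As usual, $M$ and
the $\s$-fibers are Hausdorff, while $\Sigma(M)$ need not be. The product $x\cdot y$
is defined when $\s(x)=\t(y)$, right translation by $y$ is denoted $R_y$, and $M$ is
identified with the submanifold of units $1_m$. Let $\Omega$ be a symplectic form on
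$\Sigma(M)$ which is \textbf{multiplicative}: on the manifold of composable pairs,
\begin{equation}
\label{eq:mult}
\mathbf m^*\Omega=\pi_1^*\Omega+\pi_2^*\Omega,
\end{equation}
where $\mathbf m$ is the product and $\pi_1,\pi_2$ are the projections. Define the
right-invariant map
\[
\sigma:\Ker T_x\s\to T^*_{\t(x)}M,\qquad
\langle\sigma(v),w\rangle=\Omega(w,TR_{x^{-1}}\cdot v)\quad (w\in T_{\t(x)}M).
\]
One says that $(\Sigma(M),\Omega)$ \textbf{integrates} $(M,\Pi)$ if $\sigma$
identifies the Lie algebroid of $\Sigma(M)$ with the cotangent Lie algebroid. Of
this condition we use only that
\begin{equation}
\label{eq:anchor}
\sigma\text{ is a linear isomorphism for every }x,\qquad\text{and}\qquad
\sharp\,\sigma(v)=T\t\cdot v .
\end{equation}
The sign of $\sigma$ is the one for which a symplectic manifold $(M,\omega)$, with
$i_{X_h}\omega=\d h$, has $\Omega=\s^*\omega-\t^*\omega$. The other convention
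replaces $\Omega$ by $-\Omega$.

\begin{lem}
\label{lem:mult}
The pull back of $\Omega$ to $M$ vanishes, and
\begin{equation}
\label{eq:pairing}
\Omega(w,v)=\langle\sigma(v),T\t\cdot w\rangle,\qquad
w\in T_x\Sigma(M),\ v\in\Ker T_x\s .
\end{equation}
\end{lem}

\begin{proof}
Pulling back \eqref{eq:mult} by $m\mapsto(1_m,1_m)$ gives $\Omega|_M=2\,\Omega|_M$.
For \eqref{eq:pairing}, evaluate \eqref{eq:mult} at $(1_{\t(x)},x)$ on the vectors
$(T\t\cdot w,w)$ and $(TR_{x^{-1}}\cdot v,0)$, which $T\mathbf m$ sends to $w$
and $v$.
\end{proof}

\subsection{Families of paths}

Paths are smooth and defined on $I=[0,1]$. A \textbf{family} of paths depends
smoothly on a parameter $u$ in a finite dimensional manifold $U$, possibly with
boundary. A \textbf{cotangent path} is a path $a$ in $T^*M$ whose base path $\gamma$
satisfies $\dot\gamma=\sharp a$. For a vector field $X$ on $M$ we write
\[
\int_aX=\int_0^1\langle a(t),X(\gamma(t))\rangle\,\d t .
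\]
An \textbf{$\s$-path} is a path $x(t)$ in an $\s$-fiber which starts at the unit. By
\eqref{eq:anchor}, $\sigma(\dot x)$ is then a cotangent path with base path
$\t\circ x$. The next lemma is proved in Appendix~\ref{appendix}.

\begin{lem}
\label{lem:ode}
\begin{enumerate}[(i)]
\item Every family of cotangent paths $a_u$ is of the form $\sigma(\dot x_u)$ for a
unique family of $\s$-paths $x_u$.
\item Let $x_\eps$, $\eps\in I$, be a family of $\s$-paths starting at the same unit
$z_0$. There are a neighborhood $V$ of $z_0$ in $\Sigma(M)$ and a family of
$\s$-paths $x_{\eps,z}$, $(\eps,z)\in I\times V$, such that $x_{\eps,z_0}=x_\eps$
and each map $z\mapsto x_{\eps,z}(1)$ is a local diffeomorphism.
\end{enumerate}
\end{lem}

For $a=\sigma(\dot x)$ we set
\[
[a]:=x(1).
\]
This is an arrow from $\gamma(0)$ to $\gamma(1)$. The zero path at $m$ gives $1_m$,
and every arrow is of the form $[a]$ because the $\s$-fibers are connected. When
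$\Sigma(M)$ is constructed as a space of cotangent homotopy classes, $x(1)$ is the
class of $a$ \cite[\S\S1--2]{CrFe1}, so our notation agrees with that of \cite{FOR}.

A family of cotangent paths $a_u$, with base paths $\gamma_u$, defines a $1$-form
$\lambda_a$ on $U$:
\[
\lambda_a(w)=\int_0^1\langle a_u(t),\partial_w\gamma_u(t)\rangle\,\d t,
\qquad w\in T_uU,
\]
where $\partial_w$ is the derivative with respect to $u$ in the direction $w$.

\begin{lem}
\label{lem:average}
The map $E:U\to\Sigma(M)$, $E(u)=[a_u]$, satisfies $E^*\Omega=-\d\lambda_a$.
\end{lem}

\begin{proof}
Write $a_u=\sigma(\dot x_u)$. Let $\beta$ be the pull back of $\Omega$ to
$I\times U$ by $(t,u)\mapsto x_u(t)$, and let $\iota_t(u)=(t,u)$. As $\beta$ is
closed, the homotopy formula reads
\[
\iota_1^*\beta-\iota_0^*\beta=\d\int_0^1\iota_t^*(i_{\partial_t}\beta)\,\d t .
\]
Here $\iota_1^*\beta=E^*\Omega$, while Lemma~\ref{lem:mult} gives
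$\iota_0^*\beta=0$ and
$\beta(\partial_t,w)=-\langle a_u(t),\partial_w\gamma_u(t)\rangle$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lifted action and its momentum map}
\label{sec:momentum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now bring in the group. It acts on $TM$ and $T^*M$ by the tangent and cotangent
lifts, which preserve the pairing of vectors with covectors. Since the action is
Poisson, $\sharp$ is equivariant. Hence $(g\cdot a)(t):=g\cdot a(t)$ is a cotangent
path whenever $a$ is.

\subsection{The basic identity}

\begin{prop}
\label{prop:identity}
Fix $g\in G$, $\xi\in\gg$, and a family of cotangent paths $a_u$, $u\in U$. Set
\[
E(u)=[a_u],\qquad F(r,u)=[g\exp(r\xi)\cdot a_u],\qquad f(u)=\int_{a_u}X_\xi .
\]
Then, on $\Rr\times U$,
\begin{equation}
\label{eq:identity}
F^*\Omega=E^*\Omega+\d r\wedge\d f .
\end{equation}
\end{prop}

\begin{proof}
Consider the family $b_{r,u}=g\exp(r\xi)\cdot a_u$. The derivatives of its base path
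in the directions $w\in T_uU$ and $\partial_r$ are the translates by $g\exp(r\xi)$
of $\partial_w\gamma_u$ and $X_\xi(\gamma_u)$. The pairing is invariant, so
$\lambda_b=\lambda_a+f\,\d r$. Apply $-\d$ and Lemma~\ref{lem:average}.
\end{proof}

\subsection{Proof of the symplectization theorem}

We first show that the action on paths and the integral both descend to $\Sigma(M)$.

\begin{lem}
\label{lem:descent}
If $[a_0]=[a_1]$, then $[g\cdot a_0]=[g\cdot a_1]$ and
$\int_{a_0}X_\xi=\int_{a_1}X_\xi$, for all $g\in G$ and $\xi\in\gg$.
\end{lem}

\begin{proof}
The $\s$-paths of $a_0$ and $a_1$ have the same end points in a simply connected
$\s$-fiber, so they are joined by a family $x_\eps$ with fixed end points. Extend it
to $x_{\eps,z}$ as in Lemma~\ref{lem:ode}(ii), and apply
Proposition~\ref{prop:identity} to $a_{\eps,z}=\sigma(\dot x_{\eps,z})$. At the
points $(r,\eps,z_0)$ we have $\partial_\eps E=0$. Hence, for $w,w'\in T_{z_0}V$,
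identity \eqref{eq:identity} gives
\[
\Omega(\partial_wF,\partial_{w'}F)=\Omega(\partial_wE,\partial_{w'}E),\qquad
\Omega(\partial_\eps F,\partial_wF)=0,\qquad
\Omega(\partial_rF,\partial_\eps F)=\partial_\eps f .
\]
The right hand side of the first equation is non-degenerate in $(w,w')$. Therefore
$w\mapsto\partial_wF$ is injective, and it is onto because
$\dim V=\dim\Sigma(M)$. The second equation now gives $\partial_\eps F=0$, and then
the third gives $\partial_\eps f=0$. Thus $F(0,\eps,z_0)$ and $f(\eps,z_0)$ take the
same values at $\eps=0$ and $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:descent}, the rule $g\cdot[a]:=[g\cdot a]$ defines an action of
$G$ on $\Sigma(M)$, and \eqref{eq:J} defines a map $J:\Sigma(M)\to\gg^*$.

\smallskip
\emph{The action is Hamiltonian.}
Apply Lemma~\ref{lem:ode}(ii) to a constant family and invert the local
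diffeomorphism. This shows that every arrow has a neighborhood $U$ carrying a family
$a_y$, $y\in U$, with $[a_y]=y$. Hence $J$ is smooth and, by
Lemma~\ref{lem:ode}(i), so is $(g,y)\mapsto[g\cdot a_y]=g\cdot y$. For this family,
\eqref{eq:identity} becomes
\[
F^*\Omega=\Omega+\d r\wedge\d\langle J,\xi\rangle,
\qquad F(r,y)=g\exp(r\xi)\cdot y .
\]
Restricting to $r=0$ shows that $g$ preserves $\Omega$. Contracting with
$\partial_r$ at $r=0$, for $g=e$, gives
$i_{\widetilde X_\xi}\Omega=\d\langle J,\xi\rangle$.

\smallskip
\emph{Products and part} (i).
The maps $\s$, $\t$, and $m\mapsto 1_m$ are clearly equivariant. After
reparametrizing its $\s$-path, any arrow is represented by a cotangent path which
vanishes near $0$ and $1$. Let $a=\sigma(\dot x)$ and $b=\sigma(\dot y)$ be two such
paths, with $[a]$ and $[b]$ composable. The $\s$-path $y(2t)$ followed by
$x(2t-1)\cdot[b]$ ends at $[a]\cdot[b]$. By the right invariance of $\sigma$, its
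cotangent path is the concatenation $a\odot b$, that is, $2b(2t)$ followed by
$2a(2t-1)$. So $[a]\cdot[b]=[a\odot b]$. Since
\[
g\cdot(a\odot b)=(g\cdot a)\odot(g\cdot b),\qquad
\int_{a\odot b}X_\xi=\int_aX_\xi+\int_bX_\xi,\qquad
\int_{g\cdot a}X_\xi=\int_aX_{\Ad_{g^{-1}}\xi},
\]
$G$ acts by groupoid automorphisms, $J$ is a cocycle, and $J$ is equivariant.

\smallskip
\emph{Uniqueness.}
Let $\Psi$ be a symplectic groupoid automorphism covering $g$. It preserves
$\Ker T\s$, and $\t\circ\Psi=g\circ\t$. For $v\in\Ker T_x\s$ and
$w\in T_x\Sigma(M)$, equation \eqref{eq:pairing} gives
\[
\langle\sigma(T\Psi\cdot v),g\cdot(T\t\cdot w)\rangle
=\Omega(T\Psi\cdot w,T\Psi\cdot v)=\Omega(w,v)
=\langle\sigma(v),T\t\cdot w\rangle .
\]
As $\t$ is a submersion, $\sigma(T\Psi\cdot v)=g\cdot\sigma(v)$. So $\Psi$ carries
the $\s$-path of $a$ to that of $g\cdot a$, and $\Psi([a])=[g\cdot a]$.

\smallskip
\emph{Part} (ii).
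For $h\in C^\infty(M)$, skew-symmetry gives
$\langle a,X_h\rangle=-\langle\d h,\dot\gamma\rangle$, so
$\int_aX_h=h(\s([a]))-h(\t([a]))$. Therefore $J=\mu\circ\s-\mu\circ\t$ holds exactly
when, for each $\xi$, the vector field $Y=X_\xi-X_{\langle\mu,\xi\rangle}$ has
integral zero along all cotangent paths. It remains to see that this forces $Y=0$.
Any $\alpha\in T^*_mM$ is the initial value of a cotangent path
$a=\eta\circ\gamma$, where $\eta$ is a compactly supported $1$-form with
$\eta(m)=\alpha$ and $\gamma$ is the integral curve of $\sharp\eta$ starting at $m$.
Integrating $Y$ along the cotangent paths $t\mapsto\tau a(\tau t)$ gives
$\int_0^\tau\langle a,Y\rangle\,\d t=0$ for all $\tau\in I$. Hence
$\langle\alpha,Y(m)\rangle=0$.
\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item Part (ii) holds for each $\mu$ separately. It is therefore valid whether or
not one restricts attention to equivariant maps $\mu$.
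\item In \cite{FOR} cotangent paths are only of class $C^1$. Formula \eqref{eq:J}
holds for these as well: $J$ vanishes on $M$, and along the $\s$-path of $a$ we
have, by \eqref{eq:pairing},
$\frac{\d}{\d t}\langle J(x(t)),\xi\rangle=\Omega(\widetilde X_\xi,\dot x)
=\langle a,X_\xi\rangle$.
\end{enumerate}
\end{remarks}

\subsection{The non-integrable case}
\label{subsec:stack}

It is remarked in \cite{FOR} that \eqref{eq:J} remains meaningful when $\Sigma(M)$
is only a symplectic stack. For completeness we check that the lifted action and the
properties of $J$ persist. Here the path space cannot be avoided, since it defines
the objects involved. The argument becomes that of \cite{Fe}, except that homotopy
invariance is again a conclusion and not an input.

We recall the definition from \cite{CaFe} and \cite[\S\S3--4]{TsZh}. The $C^1$
cotangent paths form a Banach manifold $P$, on which the formula for $\lambda_a$
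defines a $1$-form $\lambda$. The kernel of $\Omega_P:=-\d\lambda$ is the tangent
bundle of the foliation $\F$ of $P$ by cotangent homotopy classes. The stack
$\Sigma(M)$ is presented by the monodromy (or the holonomy) groupoid of $\F$. Its
product is induced by concatenation, its differential forms are the $\F$-basic forms
on $P$, and its symplectic form is $\Omega_P$.

The action $a\mapsto g\cdot a$ on $P$ is smooth and preserves $\lambda$. It
therefore preserves $\Omega_P$ and $T\F=\Ker\Omega_P$, and so it induces a
symplectic action on the stack. This action is by groupoid automorphisms, because
the action on $P$ commutes with concatenation and with the end point maps. If
$Y_\xi$ is its generator on $P$, then $f:=\lambda(Y_\xi)$ is the function
$a\mapsto\int_aX_\xi$, and Cartan's formula gives the infinitesimal form of
\eqref{eq:identity}:
\[
i_{Y_\xi}\Omega_P=\d f .
\]
In particular $\d f$ vanishes on $\Ker\Omega_P$. So $f$ is basic, and \eqref{eq:J}
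defines a momentum map on $\Sigma(M)$. The computations that gave (i) and (ii)
involve only cotangent paths, and they apply unchanged.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integration of cotangent paths}
\label{appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Lemma~\ref{lem:ode}, following \cite[Proposition 1.1]{CrFe1} for part (i).
The vector fields below are tangent to the $\s$-fibers, which are Hausdorff. Their
integral curves are therefore unique, and their flows are local diffeomorphisms,
defined on open sets and smooth in all parameters, even if $\Sigma(M)$ is not
Hausdorff.

\begin{proof}[Proof of Lemma \ref{lem:ode}]
(i) Using a partition of unity, choose $1$-forms $\eta_{u,t}$ on $M$, smooth in
$(u,t)$, with $\eta_{u,t}(\gamma_u(t))=a_u(t)$. Let $Z_{u,t}$ be the right-invariant
vector field with $\sigma(Z_{u,t})=\eta_{u,t}\circ\t$, and let $\varphi^u_t$ be its
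flow from time $0$ to time $t$. By \eqref{eq:anchor}, $Z_{u,t}$ is $\t$-related to
$\sharp\eta_{u,t}$, which has $\gamma_u$ as an integral curve. So an $\s$-path
satisfies $\sigma(\dot x_u)=a_u$ if and only if
\[
x_u(t)=\varphi^u_t(1_{\gamma_u(0)}).
\]
This gives uniqueness and smoothness, and we only need to see that this integral
curve exists on all of $I$. For $t_0\in I$, let $c$ be the integral curve with
$c(t_0)=1_{\gamma_u(t_0)}$, defined on a relatively open interval $I_0\ni t_0$. If
$x_u$ is defined at some $t_1\in I_0$ then, by right invariance,
$t\mapsto c(t)\cdot c(t_1)^{-1}\cdot x_u(t_1)$ continues it over $I_0$. Finitely
many such intervals cover $I$.

(ii) Let $\varphi^\eps_t$ be the flows constructed in (i) for
$a_\eps=\sigma(\dot x_\eps)$. Since $\s$ is a submersion and the units form a
section, there are coordinates $z=(z',z'')$ centered at $z_0$ in which $\s(z)=z'$
and $M=\{z''=0\}$. By compactness, the maps $\varphi^\eps_t$,
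$(\eps,t)\in I\times I$, are all defined on a small coordinate ball $V$ about $z_0$.
Then
\[
x_{\eps,z}(t)=\varphi^\eps_t(z',tz'')
\]
is a family of $\s$-paths with $x_{\eps,z_0}=x_\eps$, and its end point map is the
local diffeomorphism $\varphi^\eps_1$.
\end{proof}

\end{document}
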